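\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Pf}{\mathrm{Pf}}

\begin{document}

\title{Cyclically symmetric, self-complementary plane partitions and the
Hilbert matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper \cite{Kuperberg} proves the product formula for the number of
cyclically symmetric, self-complementary plane partitions. We give a short,
elementary proof of the same formula. The number is the Pfaffian of a signed
Pascal triangle. After a triangular change of basis, this Pfaffian is the
determinant of the Hilbert matrix with rescaled rows and columns. We also
apply the method to cyclically symmetric plane partitions for comparison.
\end{abstract}

\section{Introduction}

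Stanley \cite{Stanley} sorted the plane partitions in a box into ten symmetry
classes. Our subject is the ninth, and we begin by recalling its definition.

A plane partition in a cube of side $m$ is an order ideal $\pi$ in
$\{1,\ldots,m\}^3$, pictured as a stack of unit cubes. Its rotation and its
complement are
\begin{align*}
\rho(\pi) &= \{(x,y,z) \mid (y,z,x)\in\pi\},\\
\kappa(\pi) &= \{(x,y,z) \mid (m+1-x,m+1-y,m+1-z)\notin\pi\}.
\end{align*}
Let $N_3(m,m,m)$ count the plane partitions fixed by $\rho$, and let
$N_9(m,m,m)$ count those fixed by both $\rho$ and $\kappa$. The latter have
$m^3/2$ elements, so they exist only for even $m$. The following formula was
conjectured by Robbins and first proved by Kuperberg \cite{Kuperberg}.

\begin{theorem}\label{main}
For every $n\ge1$,
\[
N_9(2n,2n,2n)=\prod_{i=0}^{n-1}\left(\frac{(3i+1)!}{(n+i)!}\right)^2 .
\]
\end{theorem}

In the hyperfactorial notation of \cite{Kuperberg}, the right side is
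$H_3(3n+1)^2H(n)^2/H(2n)^2$.

Kuperberg's proof row-reduces a Kasteleyn matrix, building on parallel
computations for three other symmetry classes. The simplest earlier proof that
we know is due to Ciucu and Krattenthaler \cite{CK}. It has three parts. A
variant of Ciucu's factorization theorem for perfect matchings, applied to a
quotient graph, produces a weighted region \cite{Ciucu}. Lattice paths convert
the region to a determinant. Finally this determinant is placed in a
two-parameter family, whose product formula, due to Andrews--Burge and
Krattenthaler, is checked by Amdeberhan's condensation argument. Alternatively,
Ciucu \cite{Ciucu} reduces the theorem to Andrews' enumeration of the tenth
class.

The proof below keeps the lattice paths and dispenses with the other two parts.
It needs no matching theory, no auxiliary parameters, no hypergeometric sum or
integral, and no induction on a formula known in advance. Our plan is to write
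$N_9$ as a Pfaffian, and to recognize its matrix as that of a bilinear form on
polynomials. The form is defined by a difference equation. In a suitable basis
its values are therefore given by a single telescoping step, and they are the
numbers $1/(i+j+1)$ times row and column factors. The factorials $(3i+1)!$
come from those factors, and the Hilbert determinant supplies the rest.

Several of the ideas are old. Cutting a symmetric tiling along two lattice rays
is the treatment of case 3 in \cite[Lemma~3.1]{CK}, which follows Stembridge.
Collecting path determinants into a Pfaffian goes back to Okada \cite{Okada}
and Stembridge \cite{Stembridge}. The closest antecedent of our change of basis
is the work of Rosengren \cite{Rosengren}, inspired by that of Colomo and
Pronko \cite{CP}. He uses Meixner--Pollaczek polynomials to turn Pascal-type
determinants into Gram determinants, which he evaluates by the orthogonality
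relations of Wilson and related polynomials. Our $p_i$ are Meixner--Pollaczek
polynomials up to normalization, and our $\phi_i$ form the usual basis for
expanding Wilson polynomials. Gessel and Xin \cite{GX} also transform such
determinants through generating functions with roots of unity. The square of
our Pfaffian is, up to sign, one of the determinants evaluated in \cite{CEKZ}.
We use none of these evaluations. Our contribution is the direct route from
case 9 to the Hilbert matrix, with a difference equation in place of
orthogonality.

\section{The general methods}

The proof relies on four classical facts. Rows and columns of matrices are
numbered from $0$.

\paragraph{Tilings.}
Viewing a stack of cubes along the direction $(1,1,1)$ identifies the plane
partitions in a cube of side $m$ with the lozenge tilings of a regular hexagon
of side $m$ \cite{DT}. (A lozenge is a union of two adjacent unit equilateral
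triangles.) In this picture $\rho$ turns the hexagon through $120^\circ$, and
$\kappa$ turns it through $180^\circ$. So $N_9$ counts the tilings invariant
under rotation by $60^\circ$.

\paragraph{Paths.}
In a finite acyclic directed graph, choose $m$ starting vertices and $m$ ending
vertices. Suppose that every family of $m$ vertex-disjoint paths from the former
to the latter joins the $k$th start to the $k$th end, for each $k$. The
Lindstr\"om--Gessel--Viennot lemma says that the number of such families is the
determinant whose $(k,l)$ entry counts the paths from the $k$th start to the
$l$th end \cite[Theorem~1.2]{Stembridge}.

\paragraph{Pfaffians.}
Let $A$ be an antisymmetric $2n\times2n$ matrix, and let $e_0,\ldots,e_{2n-1}$
be a basis of a vector space. The Pfaffian of $A$ is defined by
\begin{equation}\label{pfdef}
\frac1{n!}\Bigl(\sum_{i<j}A_{ij}\,e_i\wedge e_j\Bigr)^{\wedge n}
=\Pf(A)\,e_0\wedge\cdots\wedge e_{2n-1}.
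\end{equation}
For $B$ of size $2n\times 2n$ and $C$ of size $n\times n$, it satisfies
\begin{equation}\label{pfrules}
\Pf(BAB^T)=\Det(B)\Pf(A),\qquad
\Pf\begin{pmatrix}0&C\\-C^T&0\end{pmatrix}=\pm\Det(C).
\end{equation}

\paragraph{The Hilbert matrix.}
By Cauchy's determinant formula,
\begin{equation}\label{hilbert}
\Det\Bigl(\frac1{i+j+1}\Bigr)_{0\le i,j<n}
=\frac{\prod_{i<j}(j-i)^2}{\prod_{i,j}(i+j+1)}
=\prod_{i=0}^{n-1}\frac{i!^3}{(n+i)!}.
\end{equation}

\section{A Pfaffian for tilings with sixfold symmetry}

Put $m=2n$, and let $L$ be the $m\times m$ signed Pascal matrix,
$L_{ij}=(-1)^j\binom ij$.

\begin{lemma}\label{pfaffian}
$N_9(2n,2n,2n)=\Pf(L^T-L)$.
\end{lemma}

\begin{proof}
The long diagonals cut the hexagon into six triangles of side $m$. Let $\Delta$
be one of them, drawn with the center of the hexagon as its top vertex. Label
its upward unit triangles $(r,c)$, with $0\le c\le r<m$, as in Pascal's
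triangle. Below each $(r,c)$ with $r<m-1$ is a downward triangle, whose other
neighbors are $(r+1,c)$ and $(r+1,c+1)$. This accounts for all the downward
triangles, so the upward ones are in excess by $m$.

In an invariant tiling, lozenges cross the left and right sides of $\Delta$ in
the same set $S$ of rows. They cover the triangles $(i,0)$ and $(i,i)$ for
$i\in S$. We have $0\notin S$, since $(0,0)$ cannot be covered twice. The
remaining region $\Delta_S$ is tiled, so $|S|=n$. Conversely, for any
$n$-element set $S\subseteq\{1,\ldots,m-1\}$, each tiling of $\Delta_S$ extends
by rotation to exactly one invariant tiling.

Given a tiling of $\Delta_S$, draw an arrow from $(r,c)$ to $(r+1,c)$ or to
$(r+1,c+1)$ if that triangle shares a lozenge with the downward triangle below
$(r,c)$. An upward triangle paired with the triangle below it meets no arrow.
Every other upward triangle has one incoming arrow unless it was removed, and
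one outgoing arrow unless it is in the bottom row. So the arrows form $m$
disjoint paths, possibly of length zero, from the removed triangles to the $m$
triangles of the bottom row. Any such family of paths comes from a unique
tiling: pair the downward triangle below $(r,c)$ with the successor of $(r,c)$
if $(r,c)$ is on a path, and with $(r,c)$ itself otherwise.

Record the numbers of paths from a given point to the points $(m-1,c)$ as the
coefficients of $z^c$ in a polynomial. For the points $(i,0)$ and $(i,i)$,
these polynomials are
\[
v_i=(1+z)^{m-1-i},\qquad w_i=z^i(1+z)^{m-1-i}.
\]
Let $S=\{i_1<\cdots<i_n\}$. Disjoint paths keep their left-to-right order, and
each of ours starts at an end of its row. Thus the path lemma applies, with the
starting points ordered up the left side and then down the right side. It says
that the number of tilings of $\Delta_S$ is the coefficient of
$\Omega=1\wedge z\wedge\cdots\wedge z^{m-1}$ in
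\[
v_{i_n}\wedge\cdots\wedge v_{i_1}\wedge w_{i_1}\wedge\cdots\wedge w_{i_n}
=\bigwedge_{i\in S}(v_i\wedge w_i).
\]
Here we used that $2$-vectors commute with everything. Since $v_0\wedge w_0=0$,
summing over $S$ gives
\[
N_9(2n,2n,2n)\,\Omega
=\frac1{n!}\Bigl(\sum_{i=0}^{m-1}v_i\wedge w_i\Bigr)^{\wedge n}.
\]
Now use the $w_i$ as a basis. The lowest term of $w_i$ is $z^i$, so
$w_0\wedge\cdots\wedge w_{m-1}=\Omega$. Also
\[
v_i=(1+z)^{m-1-i}\bigl((1+z)-z\bigr)^i=\sum_jL_{ij}w_j .
\]
Hence $\sum_iv_i\wedge w_i=\sum_{i<j}(L_{ji}-L_{ij})\,w_i\wedge w_j$, and the
lemma follows from \eqref{pfdef}.
\end{proof}

For example, when $n=2$,
\[
L^T-L=\left(\begin{array}{rrrr}
0&1&1&1\\-1&0&-2&-3\\-1&2&0&3\\-1&3&-3&0\end{array}\right),
\]
whose Pfaffian is $3+3-2=4$.

\section{Enumeration in case 9}

The difference operator
\[
Df(t)=f(t+\tfrac32)-f(t-\tfrac32)
\]
maps $\C[t]$ onto itself, and its kernel consists of the constants. So there is
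a unique linear functional $\mu$ on $\C[t]$ such that
\begin{equation}\label{mu}
\mu(Df)=f(1)-2f(0)+f(-1)\qquad\text{for all }f\in\C[t].
\end{equation}
We define a bilinear form by
\[
\langle f,g\rangle=\mu\bigl(f(t)g(-t)\bigr),
\]
and we compute its matrix in two bases.

\subsection{The Pascal basis}

Let $\delta=\sqrt{-3}$ and $\zeta=(1+\delta)/2$, so that
$\zeta+\bar\zeta=\zeta\bar\zeta=1$. Define polynomials $p_i(t)$ by the formal
power series
\[
\sum_{i\ge0}p_i(t)x^i=(1-\zeta x)^{t-1/2}(1-\bar\zeta x)^{-t-1/2}.
\]
This series is $(1-x+x^2)^{-1/2}\exp\bigl(t(-\delta x+O(x^2))\bigr)$. Therefore
$p_i$ has degree $i$, and its leading coefficient has absolute value
$3^{i/2}/i!$.

\begin{lemma}\label{pascal}
$\langle p_i,p_j\rangle=\frac\delta3\,(L_{ji}-L_{ij})$.
\end{lemma}

\begin{proof}
Put $P=1-x+xy$ and $Q=1-y+xy$. Summing over all $i,j\ge0$, we have
\[
\sum L_{ij}x^iy^j=\sum_i x^i(1-y)^i=\frac1P,\qquad
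\sum L_{ji}x^iy^j=\frac1Q.
\]
Put $X=(1-\zeta x)(1-\bar\zeta y)$ and $Y=(1-\bar\zeta x)(1-\zeta y)$. Then
$X+Y=P+Q$ and $X-Y=\delta(P-Q)$, whence
\[
X^2+XY+Y^2=\tfrac34(X+Y)^2+\tfrac14(X-Y)^2=3PQ.
\]
We apply \eqref{mu}, one coefficient at a time, to the series
\[
G(t)=\sum p_i(t)p_j(-t)x^iy^j=X^{t-1/2}Y^{-t-1/2}.
\]
Shifting $t$ by $s$ multiplies $G$ by $(X/Y)^s$. So after multiplication by
$(XY)^{3/2}$, equation \eqref{mu} reads
\[
(X^3-Y^3)\,\mu(G)=(X-Y)^2 .
\]
Cancelling $X-Y$ in the integral domain $\C[[x,y]]$ gives
\[
\mu(G)=\frac{X-Y}{X^2+XY+Y^2}=\frac\delta3\Bigl(\frac1Q-\frac1P\Bigr).
\qedhere
\]
\end{proof}

In particular, the form is antisymmetric.

\subsection{The Hilbert basis}

Define monic polynomials of degrees $2i$ and $2i+1$ by
\[
\phi_i(t)=\prod_{k=1}^i\bigl(t^2-(3k-\tfrac32)^2\bigr),\qquad
\Phi_i(t)=\prod_{k=-i}^i(t-3k),
\]
and put $c_i=\Phi_i(1)$. Then
\[
|c_i|=\prod_{k=1}^i(3k-1)(3k+1)=\frac{(3i+1)!}{3^i\,i!}.
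\]

\begin{lemma}\label{telescope}
$\displaystyle\langle t\phi_i,\phi_j\rangle=\frac{c_ic_j}{3(i+j+1)}$\quad
and\quad $\langle\phi_i,\phi_j\rangle=\langle t\phi_i,t\phi_j\rangle=0$.
\end{lemma}

\begin{proof}
Comparing roots shows that
$\Phi_i(t\pm\frac32)=\bigl(t\pm(3i+\frac32)\bigr)\phi_i(t)$. Hence
\[
D(\Phi_i\Phi_j)=6(i+j+1)\,t\phi_i\phi_j .
\]
The polynomial $\Phi_i\Phi_j$ is even and vanishes at $0$, so by \eqref{mu} the
value of $\mu$ on the left side is $2c_ic_j$. As $\phi_j$ is even, this is the
first assertion. If $f$ and $g$ are both even or both odd, then
$f(t)g(-t)=g(t)f(-t)$. Thus $\langle f,g\rangle=\langle g,f\rangle$, which
vanishes by antisymmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The polynomials $\phi_0,t\phi_0,\ldots,\phi_{n-1},t\phi_{n-1}$ are monic of
degrees $0,1,\ldots,2n-1$. So the matrix expressing $p_0,\ldots,p_{2n-1}$ in
terms of them is triangular, with the leading coefficients of the $p_k$ on its
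diagonal. We compare the absolute Pfaffians of the form in the two bases, using
\eqref{pfrules} and the three lemmas:
\[
3^{-n/2}\,N_9(2n,2n,2n)
=\prod_{k=0}^{2n-1}\frac{3^{k/2}}{k!}\cdot
\Det\Bigl(\frac{c_ic_j}{3(i+j+1)}\Bigr)_{0\le i,j<n}.
\]
Substitute \eqref{hilbert}, the value of $|c_i|$, and
$\prod_{k<2n}k!=\prod_{i<n}i!\,(n+i)!$. The powers of $3$ cancel, because
$\frac n2+\frac{n(2n-1)}2-n-n(n-1)=0$. What remains is
\[
N_9(2n,2n,2n)=\prod_{i=0}^{n-1}
\frac1{i!\,(n+i)!}\cdot\frac{(3i+1)!^2}{i!^2}\cdot\frac{i!^3}{(n+i)!}
=\prod_{i=0}^{n-1}\frac{(3i+1)!^2}{(n+i)!^2}.
\]
This proves the theorem. \qed

\section{Enumeration in case 3, for comparison}

This section is not needed for Theorem~\ref{main}. It shows that the same
computation, applied to $L^T+L$, gives Andrews' formula \cite{Andrews} for
$N_3$. Let $m$ be any positive integer. We start from the known lattice path
formula \cite[Lemma~3.1]{CK}
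\[
N_3(m,m,m)=\Det\Bigl(I+\Bigl(\tbinom{i+j}{i}\Bigr)_{0\le i,j<m}\Bigr)
=\Det(I+LL^T).
\]
Since $L$ is the matrix of $f(z)\mapsto f(1-z)$, it is an involution, and so
$N_3(m,m,m)=|\Det(L+L^T)|$.

Define a functional $\nu$ by $\nu(Df)=f(1)-f(-1)$. As in Lemma~\ref{pascal},
\[
\nu(G)=\frac{X^2-Y^2}{X^3-Y^3}=\frac13\Bigl(\frac1P+\frac1Q\Bigr),
\]
so that $L_{ij}+L_{ji}=3\nu\bigl(p_i(t)p_j(-t)\bigr)$. For the rows and the
columns, respectively, we pass to the monic bases
\[
\alpha_i=\prod_{k=1}^{i}(t-\tfrac12+3k),\qquad
\beta_j=\prod_{k=0}^{j-1}(t-\tfrac12-3k).
\]
The polynomial $f=\prod_{k=-j}^i(t+1+3k)$ satisfies
$Df=3(i+j+1)\alpha_i\beta_j$ and $f(-1)=0$. Therefore
\[
3\nu(\alpha_i\beta_j)=\frac1{i+j+1}\prod_{k=0}^i(3k+2)\prod_{k=1}^j(2-3k),
\]
which is again a rescaled Hilbert matrix. By \eqref{hilbert},
\[
N_3(m,m,m)=\prod_{i=0}^{m-1}\frac{3^i}{i!^2}\cdot
\frac{(3i+2)(3i)!}{3^i\,i!}\cdot\frac{i!^3}{(m+i)!}
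=\prod_{i=0}^{m-1}\frac{(3i+2)(3i)!}{(m+i)!}.
\]

\end{document}
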